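\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic stability of Lipschitz graphs]{Asymptotic stability of Lipschitz graphs under anisotropic and crystalline mean curvature flow}
\author{Claude}
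\date{Autonomous unpublished manuscript}

\keywords{Anisotropic mean curvature flow, crystalline flow, expanding solutions, asymptotic stability.}

\begin{document}

\begin{abstract}
We study the long time behavior, without rescaling, of entire Lipschitz graphs moving by anisotropic mean curvature. If the anisotropy is uniformly convex and the mobility is Lipschitz, every such evolution is stable under perturbations vanishing at infinity, with decay estimates of heat equation type. This applies to the expanding solution issuing from any Lipschitz cone, with no assumption of mean convexity, smoothness or smallness. For an arbitrary, possibly crystalline, anisotropy and a compatible mobility we characterize the stable evolutions. All of them are stable if and only if the Wulff shape has no vertices, and an expanding solution is stable whenever the tip of the cone moves. Stable hyperplanes are characterized with no compatibility condition on the mobility.
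\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of sets $E_t\subset\R^{N+1}$ moves by anisotropic mean curvature if its boundary has outer normal velocity
\begin{equation}\label{law}
\mathcal V=-\psi(\nu)H_\phi .
\end{equation}
Here $\nu$ is the outer unit normal, $H_\phi$ is the mean curvature associated with a convex surface tension $\phi$, and $\psi$ is a mobility. The choice $\phi=\psi=|\cdot|$ gives the usual mean curvature flow. For regular $\phi$ the problem is well posed in the viscosity sense \cite{giga}. The theory for nonsmooth $\phi$ is due to Chambolle, Morini, Novaga and Ponsiglione \cite{cmp,cmnp1,cmnp2} and, by a different method, to Giga and Po\v z\'ar \cite{gp}.

If $E_0$ is the subgraph of a Lipschitz function $u_0:\R^N\to\R$, then $E_t$ is the subgraph of a function $u(t)=u(\cdot,t)$ which solves, in a suitable sense,
\begin{equation}\label{pde}
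u_t=m(\nabla u)\Div\big(\nabla F(\nabla u)\big),\qquad F(p):=\phi(-p,1),\quad m(p):=\psi(-p,1).
\end{equation}
By a \emph{solution} we always mean one with Lipschitz initial datum. Cones evolve by expanding homotheties, and their sublinear perturbations become self-similar after division by $\sqrt t$. This was shown by Ecker and Huisken \cite{eh} and Stavrou \cite{st} in the isotropic case, and by Cesaroni, Kr\"oner and Novaga \cite{ckn} for \eqref{law}. The rescaling erases every bounded perturbation, and we are interested in the following finer property.

\begin{definition}\label{defstable}
A solution $v$ with datum $v_0$ is \emph{asymptotically stable} if
\[
\lim_{t\to+\infty}\|u(t)-v(t)\|_{L^\infty(\R^N)}=0
\]
for every solution $u$ whose datum satisfies $u_0(x)-v_0(x)\to0$ as $|x|\to+\infty$.
\end{definition}

For the isotropic flow, hyperplanes have this property \cite{css,cs}. Clutterbuck and Schn\"urer \cite{cs} proved it for solutions issuing from mean convex cones which are smooth outside the origin, lie in a half-space, and satisfy a curvature bound where the mean curvature vanishes. They conjectured that smoothness of the cone can be replaced by continuity. For regular anisotropies, \cite[Theorems 4.3 and 5.2]{ckn} treat hyperplanes and strictly mean convex cones of class $C^2$ outside the origin; for the cones, the convergence obtained is only locally uniform unless $\nabla^2\phi$ and $\psi$ are H\"older continuous. In both papers mean convexity is what allows time translates of the expanding solution to serve as barriers. For related questions we refer to \cite{dy}, on asymptotic self-similarity in a regime of small Lipschitz norm, and to \cite{ls}, on the flow in expander coordinates. We are not aware of a result on Definition \ref{defstable} for general cones, even in the isotropic case, or for nonsmooth anisotropies.

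In Section \ref{secprel} we fix the setting and introduce the \emph{admissible} pairs $(\phi,\psi)$. They include every uniformly convex $\phi$ with a Lipschitz mobility, every norm $\phi$ with the natural mobility $\psi=\phi$, and all pairs when $N=1$.

In Section \ref{secest} we estimate the difference of two arbitrary solutions. For admissible pairs and large $q$, its $L^q$ norm is bounded, uniformly in time, by a multiple of the initial one. If $\phi$ is regular and $\psi$ is Lipschitz we obtain the pointwise bound
\[
|u(x,t)-v(x,t)|\le C\left(t^{-N/2}\int_{\R^N}e^{-\frac{|x-y|^2}{Ct}}\,|u_0(y)-v_0(y)|^q\,dy\right)^{1/q},
\]
see Theorem \ref{thmest}. In particular, for such pairs \emph{every} solution is asymptotically stable, with the rates given in Corollary \ref{corrates}. Within the class of Lipschitz graphs, all the hypotheses on the cone in \cite{cs,ckn} can thus be dropped, including that of being a cone.

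In Section \ref{secgen} we allow degenerate and crystalline anisotropies, for which stability can fail. Our main result, Theorem \ref{main}, states that for admissible pairs a perturbation vanishing at infinity always converges uniformly, and can survive only where the solution comes to rest. This yields a necessary and sufficient condition for the stability of a given solution. It also shows that all solutions are stable exactly when the Wulff shape has no vertices. Even if there are vertices, a cone is stable as soon as its tip moves (Corollary \ref{corcones}).

In Section \ref{sechyp} we drop admissibility, and prove that a hyperplane is asymptotically stable if and only if $\phi$ is not linear near its normal. For other solutions the non-admissible pairs remain open, see Remark \ref{remopen}.

\section{Setting and auxiliary results}\label{secprel}

The functions $\phi,\psi:\R^{N+1}\to[0,+\infty)$ are continuous, positively $1$-homogeneous and positive outside the origin, and $\phi$ is convex. We call $\phi$ \emph{regular} if $\phi\in C^2(\R^{N+1}\setminus\{0\})$ and $\phi^2$ is uniformly convex. As in \cite{ckn}, to have a well posed flow we assume throughout that
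\begin{equation}\label{standing}
\text{either $\phi$ is regular, or $\phi$ and $\psi$ are norms.}
\end{equation}
We write $\Lip_L$ for the set of $L$-Lipschitz functions on $\R^N$, where $L>0$, and $C_0(\R^N)$ for the continuous functions vanishing at infinity. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N,\phi,\psi,L$.

\begin{definition}\label{defadm}
The pair $(\phi,\psi)$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(A)] $\phi-\lambda|\cdot|$ is convex for some $\lambda>0$, and $\psi$ is Lipschitz continuous;
\item[(B)] $\Lambda\phi+\psi$ and $\Lambda\phi-\psi$ are convex for some $\Lambda\ge1$;
\item[(C)] $N=1$.
\end{itemize}
\end{definition}

If $\phi$ is regular, then $\nabla^2\phi(\xi)$ is bounded and uniformly positive on $\xi^\perp$ for $|\xi|=1$, so (A) holds for every Lipschitz $\psi$. Condition (B) holds whenever $\psi=\phi$.

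\begin{definition}
A slope $p\in\R^N$ is \emph{inert} if $F$ is affine in a neighborhood of $p$, or equivalently if $\phi$ is linear in a neighborhood of $(-p,1)$.
\end{definition}

The Wulff shape is the convex body with support function $\phi$, and a \emph{vertex} is a boundary point whose normal cone has nonempty interior. So $p$ is inert exactly when $(-p,1)$ is interior to the normal cone at a vertex. Under \eqref{standing}, inert slopes exist if and only if the Wulff shape has a vertex.

Let $\rho_n\ge0$ be a smooth approximate identity on the group $SO(N+1)$, and set
\[
\phi_n(\xi):=\int\phi(Q\xi)\rho_n(Q)\,dQ+\frac{|\xi|}n,\qquad
\psi_n(\xi):=\int\psi(Q\xi)\rho_n(Q)\,dQ+\frac{|\xi|}n .
\]
These functions are smooth outside the origin and converge locally uniformly to $\phi,\psi$. Each $\phi_n$ is regular, and $\phi_n,\psi_n$ are norms if $\phi,\psi$ are. Averaging over rotations preserves convexity, Lipschitz bounds and the function $|\cdot|$. Hence the corresponding $F_n,m_n$ satisfy on $\overline B_L$, uniformly in $n$, the bounds $c\le m_n\le C$ and $|F_n|+|\nabla F_n|\le C$, and also
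\begin{equation}\label{unif}
\begin{aligned}
&\nabla^2F_n\ge cI\ \text{ and }\ |\nabla m_n|\le C&&\text{if (A) holds},\\
&-\Lambda\nabla^2F_n\le\nabla^2m_n\le\Lambda\nabla^2F_n&&\text{if (B) holds},\\
&\nabla^2F_n\le CI&&\text{if $\phi$ is regular.}
\end{aligned}
\end{equation}

We shall use the following known facts, see \cite[Theorem 2.6, Corollary 2.8 and Theorem 3.1]{ckn}. They come from viscosity theory \cite{giga} if $\phi$ is regular, and from \cite{cmnp1} and \cite[Theorem 2.8 and Section 3]{cmnp2} otherwise.

\begin{theorem}\label{known}
For $u_0\in\Lip_L$, the level set flow of the subgraph of $u_0$ is the subgraph of a continuous function $u$ with $u(t)\in\Lip_L$ for all $t\ge0$. Moreover:
\begin{itemize}
\item[(i)] if $u_0\le v_0+k$ with $k\in\R$, then $u\le v+k$;
\item[(ii)] affine functions are stationary, and $u(x,t)=\sqrt t\,u(x/\sqrt t,1)$ if $u_0$ is positively $1$-homogeneous;
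\item[(iii)] if $\phi$ is regular, $u$ is the viscosity solution of \eqref{pde}, and depends continuously on $u_0\in\Lip_L$ with respect to locally uniform convergence;
\item[(iv)] the solutions for $(\phi_n,\psi_n)$ with datum $u_0$ converge to $u$ locally uniformly in $\R^N\times[0,+\infty)$.
\end{itemize}
\end{theorem}

We also regularize the data. Let $\tau_k(x):=L(k-|x|)^+$, let $\varrho_k$ be standard mollifiers on $\R^N$, and set
\[
u_0^k:=\varrho_k*\max\big(-\tau_k,\min(u_0,\tau_k)\big)\in C_c^\infty(\R^N)\cap\Lip_L .
\]
Then $u_0^k\to u_0$ locally uniformly, and for two data we have
\begin{equation}\label{data}
|u_0^k-v_0^k|\le\varrho_k*|u_0-v_0| .
\end{equation}
Let $u^n$ be the solution for $(\phi_n,\psi_n)$ with datum $u_0^{k(n)}$. By (iii) and (iv), $u^n\to u$ locally uniformly if $k(n)\to+\infty$ fast enough, and the same $k(n)$ can be used for two given data. Since $|\nabla u^n|\le L$, the equation for $u^n$ is uniformly parabolic for fixed $n$. By the classical theory \cite{lsu,lieb}, $u^n$ is smooth and all its derivatives are bounded on every strip $\R^N\times[0,T]$. We call the functions $u^n$ the \emph{smooth approximations} of $u$.

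Our barriers will be the following weak stationary solutions.

\begin{definition}
Let $D\subseteq\R^N$ be open and let $g$ be Lipschitz on $\overline D$. A field $z\in L^\infty(D;\R^N)$ \emph{calibrates} $g$ in $D$ if $\Div z=0$ in $D$ and $z\in\partial F(\nabla g)$ a.e.\ in $D$. If $D$ is bounded, $g$ is a \emph{minimizer} in $D$ if $\int_DF(\nabla g)\le\int_DF(\nabla f)$ for all Lipschitz functions $f$ with $f=g$ on $\partial D$.
\end{definition}

If $D$ is bounded and $z$ is as above, then $\int_Dz\cdot\nabla\xi=0$ for every Lipschitz $\xi$ vanishing on $\partial D$. Hence calibrated functions are minimizers. The next lemma is the usual lattice property of minimizers, stated so as to keep track of the fields.

\begin{lemma}\label{lattice}
Let $D$ be bounded and open. Assume that $z$ calibrates $f$ and $z'$ calibrates $g$ in $D$, and that $f\le g$ on $\partial D$. Then $z$ calibrates $\min(f,g)$ and $z'$ calibrates $\max(f,g)$ in $D$.
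\end{lemma}

\begin{proof}
The functions
\[
F(\nabla g)-F(\nabla f)-z\cdot\nabla(g-f)\qquad\text{and}\qquad F(\nabla f)-F(\nabla g)-z'\cdot\nabla(f-g)
\]
are nonnegative, and the integral of their sum over $\{f>g\}$ is $\int_D(z-z')\cdot\nabla(f-g)^+=0$. So both vanish a.e.\ on $\{f>g\}$, which means that $z\in\partial F(\nabla g)$ and $z'\in\partial F(\nabla f)$ a.e.\ on this set. Almost everywhere else, $\nabla\min(f,g)=\nabla f$ and $\nabla\max(f,g)=\nabla g$.
\end{proof}

Minimizers are in general neither unique nor better than Lipschitz, so their use as barriers needs a proof.

\begin{lemma}\label{barrier}
Let $g$ be a minimizer in a bounded open set $D$, let $u$ be a solution, and let $0\le t_1<t_2$. If $u\le g$ on the parabolic boundary $(\overline D\times\{t_1\})\cup(\partial D\times[t_1,t_2])$, then $u\le g$ in $\overline D\times[t_1,t_2]$. The same holds with both inequalities reversed.
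\end{lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $L$ be a Lipschitz constant for $g$ and $u_0$. Let $g_n$ minimize $\int_D\big(F_n(\nabla f)+\frac12(f-g)^2\big)$ among the $L$-Lipschitz functions $f$ on $\overline D$ which equal $g$ on $\partial D$. Since $g$ is a minimizer for $F$,
\[
\frac12\int_D(g_n-g)^2\le\int_D\big(F_n(\nabla g)-F_n(\nabla g_n)\big)\le2|D|\max_{\overline B_L}|F_n-F|\to0 .
\]
By the Lipschitz bound, $g_n\to g$ uniformly.

Suppose that $u>g$ somewhere. Then there is $\eta>0$ such that, for all large $n$, the maximum $M$ of $\zeta:=u^n-g_n-\eta(t-t_1)$ on $\overline D\times[t_1,t_2]$ is not attained on the parabolic boundary. Fix such an $n$ and a time $t_*>t_1$ at which $M$ is attained. At every maximum point of $\zeta(t_*)$ we have $u^n_t\ge\eta$. So, for all small $\eps>0$, the function $\xi:=(\zeta(t_*)-M+\eps)^+\not\equiv0$ has compact support in $D$, and $u^n_t(t_*)\ge\eta/2$ on its support.

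The function $g_n+\xi$ is the maximum of $g_n$ and a vertical translate of $u^n(t_*)$, so it is a competitor for $g_n$. The minimality of $g_n$, the convexity of $F_n$ and the equation give, at time $t_*$,
\begin{align*}
-\int_D\xi\Big(g_n-g+\frac\xi2\Big)&\le\int_D\big(F_n(\nabla g_n+\nabla\xi)-F_n(\nabla g_n)\big)\\
&\le\int_D\nabla F_n(\nabla u^n)\cdot\nabla\xi=-\int_D\frac{u^n_t\,\xi}{m_n(\nabla u^n)}\le-c\eta\int_D\xi .
\end{align*}
As $\xi\le\eps$, we get $c\eta\le\|g_n-g\|_\infty+\eps$. This is false for $n$ large and $\eps$ small.
\end{proof}

\section{Estimates on the difference of two solutions and rates of convergence}\label{secest}

We begin with some identities in the smooth case, omitting the index $n$. Given a smooth solution $u$, we write $m$ for $m(\nabla u)$ and set
\[
z:=\nabla F(\nabla u),\quad \mu:=(\nabla m)(\nabla u),\quad A:=\nabla^2F(\nabla u),\quad a:=mA,\quad \Sigma:=A^{1/2}\,\nabla^2u\,A^{1/2}.
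\]
Then $\nabla z=(\partial_jz_i)_{ij}=A\nabla^2u$ and $u_t=m\Div z=m\tr\Sigma$. We denote by $|\Sigma|$ the Hilbert--Schmidt norm. We shall use the weight
\[
\ell:=1+\max_{\overline B_L}F-F(\nabla u),\qquad 1\le\ell\le C .
\]

\begin{lemma}\label{lemlin}
The linearization of \eqref{pde} at $u$ is $\cL\omega=0$, where
\[
\cL\omega:=\omega_t-\Div(a\nabla\omega)-b\cdot\nabla\omega,\qquad b:=(\Div z)\mu-(\nabla z)\mu .
\]
The weight satisfies $\cL\ell=m|\Sigma|^2$. Moreover, with $C$ independent of $n$,
\begin{equation}\label{drift}
a^{-1}b\cdot b\le C|\Sigma|^2\ \text{ in case {\rm(A)}},\qquad |\Div b|\le C|\Sigma|^2\ \text{ in cases {\rm(B)} and {\rm(C)}}.
\end{equation}
\end{lemma}

\begin{proof}
The linearized equation is $\omega_t=m\Div(A\nabla\omega)+(\Div z)\,\mu\cdot\nabla\omega$, and
\[
m\Div(A\nabla\omega)=\Div(a\nabla\omega)-(A\nabla^2u\,\mu)\cdot\nabla\omega .
\]
This gives the form of $\cL$. For a $C^2$ function $\Theta$ we have the chain rule
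\begin{equation}\label{chain}
\cL\,\Theta(\omega_1,\dots,\omega_k)=\sum_i\partial_i\Theta\;\cL\omega_i-\sum_{i,j}\partial_{ij}\Theta\;a\nabla\omega_i\cdot\nabla\omega_j .
\end{equation}
Since $\cL(\partial_iu)=0$, it follows that $\cL\ell=m\tr(A\nabla^2u\,A\nabla^2u)=m|\Sigma|^2$.

Next, $A^{-1/2}b=\big((\tr\Sigma)I-\Sigma\big)A^{-1/2}\mu$. In case (A) the vector $A^{-1/2}\mu$ is bounded by \eqref{unif}, which gives the first inequality in \eqref{drift}. In case (C) the same formula gives $b=0$.

In case (B) we can write $(\nabla^2m)(\nabla u)=A^{1/2}\Xi A^{1/2}$, with $\Xi$ symmetric and $-\Lambda I\le\Xi\le\Lambda I$. The second derivatives of $z$ cancel in $\Div b$, and we find
\[
\Div b=\Div z\,\Div\mu-\tr(\nabla z\,\nabla\mu)=\tr\Sigma\,\tr(\Xi\Sigma)-\tr(\Sigma\,\Xi\,\Sigma).
\]
Hence $|\Div b|\le(N+1)\Lambda|\Sigma|^2$.
\end{proof}

The first consequence is a bound on the velocity, which does not need admissibility. Such a bound is known in the isotropic case \cite{eh}, and for cones when $\phi$ is regular and $\nabla^2\phi,\psi$ are H\"older continuous \cite[Remark 3.2]{ckn}. As in \cite{eh}, we use a Bernstein argument. Taking $F$ itself as auxiliary function makes the constant independent of ellipticity.

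\begin{proposition}\label{speed}
Every solution with datum in $\Lip_L$ is locally Lipschitz in $t>0$, and
\begin{equation}\label{eqspeed}
t\,u_t^2\le N\max_{\overline B_L}m\ \osc_{\overline B_L}F\qquad\text{a.e.}
\end{equation}
In particular $\|u(t)-u(s)\|_\infty\le C(\sqrt t-\sqrt s)$ for $0\le s\le t$.
\end{proposition}

\begin{proof}
It is enough to consider the smooth approximations. Let $K:=N\max_{\overline B_L}m$. Since $\cL u_t=0$, formula \eqref{chain} gives
\[
\cL(tu_t^2)\le u_t^2=m^2(\tr\Sigma)^2\le Km|\Sigma|^2=K\cL\ell .
\]
The function $tu_t^2-K(\ell-1)$ is bounded on every strip and nonpositive at $t=0$. By the maximum principle it remains nonpositive.
\end{proof}

The drift $b$ contains second derivatives of $u$, which are not controlled as $n\to+\infty$. By \eqref{drift}, however, it can be absorbed by a large negative power of $\ell$. The use of a function of the gradient to absorb such terms is modeled on the gradient estimates of Ladyzhenskaya and Ural'tseva \cite{lsu}.

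\begin{theorem}\label{thmest}
Let $(\phi,\psi)$ be admissible and $L>0$. There exist $q_0\ge4$ and $C>0$, depending only on $N,\phi,\psi,L$, with the following property. Let $u,v$ be solutions with data $u_0,v_0\in\Lip_L$, and let $q_0\le q<+\infty$ and $t>0$. Then
\begin{equation}\label{lq}
\|u(t)-v(t)\|_{L^q}\le C\|u_0-v_0\|_{L^q}.
\end{equation}
If {\rm(A)} holds, then also
\begin{equation}\label{linf}
\|u(t)-v(t)\|_{L^\infty}\le Ct^{-\frac N{2q}}\|u_0-v_0\|_{L^q}.
\end{equation}
If $\phi$ is regular and $\psi$ is Lipschitz, then for every $x\in\R^N$
\begin{equation}\label{gauss}
|u(x,t)-v(x,t)|\le C\left(t^{-N/2}\int_{\R^N}e^{-\frac{|x-y|^2}{Ct}}\,|u_0(y)-v_0(y)|^q\,dy\right)^{1/q}.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove the estimates for the smooth approximations, with constants independent of $n$. Indeed, one then passes to the limit by \eqref{data} and Fatou's lemma, and by dominated convergence in \eqref{gauss}. So we omit $n$ and assume $u_0,v_0\in C_c^\infty(\R^N)$.

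For $s\in[0,1]$ let $u^s$ be the solution with datum $v_0+s(u_0-v_0)\in\Lip_L$. The difference of two of these solutions solves a linear uniformly parabolic equation with smooth bounded coefficients. By Schauder estimates, $u^s$ is therefore continuously differentiable in $s$, and $\omega:=\partial_su^s$ is the bounded solution of
\[
\cL\omega=0,\qquad\omega(0)=u_0-v_0,
\]
where $\cL$, $\ell$, $\Sigma$ now refer to $u^s$. As $\omega(0)$ has compact support, $\omega$ and its derivatives decay exponentially in $x$, locally uniformly in time. Since $u-v=\int_0^1\partial_su^s\,ds$, it is enough to prove the three estimates with $\omega$ in place of $u-v$, uniformly in $s$.

For $r\ge2$ set
\[
h:=|\omega|^r\ell^{1-r},\qquad\text{so that}\qquad C^{-r}|\omega|^r\le h\le|\omega|^r .
\]
The function $(\omega,\ell)\mapsto\ell\,|\omega/\ell|^r$ is convex and of class $C^2$ on $\R\times(0,+\infty)$. By \eqref{chain} and Lemma \ref{lemlin},
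\begin{equation}\label{key}
\cL h\le-(r-1)\frac h\ell\,m|\Sigma|^2\le-c(r-1)|\Sigma|^2h .
\end{equation}

In cases (B) and (C) we take $r=q$. By \eqref{key} and \eqref{drift},
\[
\frac d{dt}\int_{\R^N}h=\int_{\R^N}\big(\cL h-h\Div b\big)\le\big(C-c(q-1)\big)\int_{\R^N}|\Sigma|^2h\le0
\]
if $q_0$ is large enough. This proves \eqref{lq}.

In case (A) we take $r=q/2$. By Young's inequality, \eqref{key} and \eqref{drift},
\begin{align*}
(h^2)_t-\Div\big(a\nabla(h^2)\big)&=2h\,\cL h+2h\,b\cdot\nabla h-2a\nabla h\cdot\nabla h\\
&\le2h\,\cL h+\tfrac12h^2\,a^{-1}b\cdot b\le\big(C-2c(r-1)\big)|\Sigma|^2h^2\le0
\end{align*}
if $q_0$ is large enough. Let $\Gamma(x,t;y)\ge0$ be the fundamental solution of $\partial_t-\Div(a\nabla\,\cdot\,)$ with pole at $(y,0)$. The maximum principle applied to $h^2$ gives
\[
|\omega(x,t)|^q\le C^q\int_{\R^N}\Gamma(x,t;y)\,|u_0(y)-v_0(y)|^q\,dy .
\]
Since $\int\Gamma(x,t;y)\,dx=1$, we obtain \eqref{lq}. By \eqref{unif} the symmetric matrix $a$ satisfies $a\ge cI$. Nash's estimate $\Gamma\le Ct^{-N/2}$, whose constant depends only on $N$ and on this lower bound \cite{nash}, gives \eqref{linf}. If $\phi$ is regular we have $cI\le a\le CI$. Aronson's estimate $\Gamma(x,t;y)\le Ct^{-N/2}e^{-|x-y|^2/(Ct)}$, which holds for all $t>0$ with a constant depending only on $N$ and on these two bounds \cite{ar}, gives \eqref{gauss}.
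\end{proof}

\begin{corollary}\label{corrates}
If {\rm(A)} holds, every solution is asymptotically stable. If $\phi$ is regular and $\psi$ is Lipschitz, the following also hold for $u_0,v_0\in\Lip_L$.
\begin{itemize}
\item[(i)] If $|u_0(x)-v_0(x)|\le K(1+|x|)^\beta$ with $-N/q_0<\beta\le1$, then
\[
|u(x,t)-v(x,t)|\le C_\beta K\big(1+|x|+\sqrt t\,\big)^\beta ,
\]
where $C_\beta$ depends only on $N,\phi,\psi,L,\beta$.
\item[(ii)] If $u_0-v_0$ is bounded and $\theta(R):=\sup_xR^{-N}\int_{B_R(x)}|u_0-v_0|\to0$ as $R\to+\infty$, then $\|u(t)-v(t)\|_\infty\to0$ as $t\to+\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $u_0,v_0\in\Lip_L$ with $u_0-v_0\in C_0(\R^N)$. For $\eps>0$ let $\hat u$ be the solution with datum
\begin{equation}\label{trunc}
\hat u_0:=\max\big(u_0-\eps,\min(v_0,u_0+\eps)\big)\in\Lip_L .
\end{equation}
Then $\hat u_0-v_0$ has compact support, and $|\hat u-u|\le\eps$ by comparison. Applying \eqref{linf} to $\hat u$ and $v$, we get $\limsup_{t\to+\infty}\|u(t)-v(t)\|_\infty\le\eps$. This proves the first assertion.

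Statement (i) follows from \eqref{gauss} with $q=q_0$ and from the inequality
\[
t^{-N/2}\int_{\R^N}e^{-\frac{|x-y|^2}{Ct}}(1+|y|)^\gamma\,dy\le C_\gamma\big(1+|x|+\sqrt t\,\big)^\gamma,\qquad\gamma:=\beta q_0>-N .
\]
This is clear for $\gamma\ge0$. For $\gamma<0$ the left-hand side is bounded by a multiple of each of $1$, $t^{\gamma/2}$ and $|x|^\gamma$; the last two bounds follow by splitting the integral at $|y|=\sqrt t$ and at $|y|=|x|/2$ respectively.

For (ii), we cover $\R^N$ by balls of radius $\sqrt t$ centered on a lattice of comparable mesh. The expression in parentheses in \eqref{gauss} is then at most $C\|u_0-v_0\|_\infty^{q-1}\theta(\sqrt t)$.
\end{proof}

\begin{remark}
The exponent in \eqref{linf} is the only one compatible with the scaling $u\mapsto r^{-1}u(rx,r^2t)$. If $v_0$ is a cone and $\beta=1-\delta$ with $\delta\in(0,1)$, then (i) gives
\[
\big|t^{-1/2}u(\sqrt t\,y,t)-v(y,1)\big|\le2C_\beta K\,t^{-\delta/2}(1+|y|)^{1-\delta}\qquad\text{for }t\ge1,
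\]
which is a rate for the rescaled convergence in \cite[Theorem 3.4]{ckn}.
\end{remark}

\section{Stability of Lipschitz graphs and cones for general anisotropies}\label{secgen}

When $F$ is degenerate there is no decay estimate, and we rely only on \eqref{lq} and Proposition \ref{speed}. The former prevents a perturbation from spreading. The latter shows that at large times solutions are locally close to calibrated functions.

\begin{lemma}\label{nospread}
Let $(\phi,\psi)$ be admissible, and let $u,v$ be solutions with $u_0-v_0\in C_0(\R^N)$. For every $\delta>0$ there is an integer $J(\delta)$ such that, for every $t\ge0$, the set $\{|u(t)-v(t)|\ge\delta\}$ can be covered by $J(\delta)$ balls of radius $1$.
\end{lemma}

\begin{proof}
Let $u_0,v_0\in\Lip_L$, and let $\hat u$ have the datum \eqref{trunc} with $\eps=\delta/2$. By \eqref{lq}, $\hat u(t)-v(t)$ is bounded in $L^{q_0}$ uniformly in $t$. Each point of the set in question is the center of a ball of radius $\min\{1/2,\delta/(8L)\}$ on which $|\hat u(t)-v(t)|\ge\delta/4$. So the cardinality of a subset with mutual distances at least $1$ is bounded independently of $t$. A maximal such subset provides the centers of the covering.
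\end{proof}

\begin{lemma}\label{profiles}
Let $u$ be a solution, $x_j\in\R^N$ and $t_j\to+\infty$. Then a subsequence of $u(x_j+\cdot,t_j)-u(x_j,t_j)$ converges locally uniformly to a function calibrated in $\R^N$.

Consequently, given $R,\delta>0$ there is $T$ with the following property: for every $x_0\in\R^N$ and $t\ge T$ there is a function $U$, calibrated in $\R^N$, with $|u-U|\le\delta$ on $\overline B_R(x_0)\times[t,t+1]$.
\end{lemma}

\begin{proof}
Choose $n_j\ge j$ such that $|u^{n_j}(t_j)-u(t_j)|\le1/j$ on $B_j(x_j)$, and set
\[
U_j:=u^{n_j}(x_j+\cdot,t_j)-u(x_j,t_j),\qquad z_j:=\nabla F_{n_j}(\nabla U_j).
\]
The fields $z_j$ are uniformly bounded, and $|\Div z_j|\le Ct_j^{-1/2}$ by \eqref{eqspeed}. Along a subsequence, $U_j\to U$ locally uniformly and $z_j\rightharpoonup z$ weakly-$*$ in $L^\infty$, with $\Div z=0$. For $0\le\eta\in C_c^\infty(\R^N)$,
\[
\int\eta\,z_j\cdot\nabla U_j=-\int U_j\,(\eta\Div z_j+z_j\cdot\nabla\eta)\ \longrightarrow\ -\int U\,z\cdot\nabla\eta=\int\eta\,z\cdot\nabla U .
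\]
By convexity we also have $\int\eta F(\nabla U)\le\liminf_j\int\eta F_{n_j}(\nabla U_j)$. For fixed $p$, we multiply the inequality $F_{n_j}(p)\ge F_{n_j}(\nabla U_j)+z_j\cdot(p-\nabla U_j)$ by $\eta$, integrate and pass to the limit. This gives $F(p)\ge F(\nabla U)+z\cdot(p-\nabla U)$ a.e. Letting $p$ vary in a countable dense set, we see that $z$ calibrates $U$.

The second assertion follows from the first by contradiction, because $\|u(\tau)-u(t)\|_\infty\le Ct^{-1/2}$ for $\tau\in[t,t+1]$.
\end{proof}

The bound $Ct^{-1/2}$ on the velocity is not integrable at infinity, so these lemmas do not exclude a perturbation which survives while drifting away. The next proposition does. It is proved by renewing a barrier at each time step, in such a way that its value at one given point never increases.

\begin{proposition}\label{pinning}
Let $(\phi,\psi)$ be admissible, let $u,v$ be solutions with $u_0-v_0\in C_0(\R^N)$, and let $w:=u-v$. For every $\delta>0$ there is $T$ with the following property. If $x_0\in\R^N$, $T\le t_1\le t_2$ and $w(x_0,t)\ge5\delta$ for all $t\in[t_1,t_2]$, then
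\[
u(x_0,t_2)\le u(x_0,t_1)+2\delta\qquad\text{and}\qquad v(x_0,t_2)\ge v(x_0,t_1)-2\delta .
\]
\end{proposition}

\begin{proof}
Let $R:=2J(\delta)+1$ and $B:=B_R(x_0)$. Let $T$ be given by Lemma \ref{profiles} for both $u$ and $v$. After adding constants, for every $t\ge T$ we obtain functions $U,V$, calibrated in $\R^N$, such that
\begin{equation}\label{UV}
u(\tau)\le U\le u(\tau)+2\delta,\qquad v(\tau)+3\delta\le V\le v(\tau)+5\delta\qquad\text{on $\overline B$, for }\tau\in[t,t+1].
\end{equation}
Call a time $t\ge t_1$ \emph{good} if there is a function $g$, calibrated in $B$, with
\[
u(t)\le g\le u(t)+2\delta\ \text{ on }\overline B,\qquad g(x_0)\le u(x_0,t_1)+2\delta .
\]
By \eqref{UV}, $t_1$ is good. We claim that if $t\in[t_1,t_2]$ is good, then so is every $\tau\in[t,t+1]$. It follows that $t_2$ is good, which gives the first inequality.

Let $g,U,V$ correspond to $t$, and let $D$ be the connected component of $\{w(t)>\delta\}$ containing $x_0$. By Lemma \ref{nospread} its diameter is at most $2J(\delta)$, so $\overline D\subset B$. On $\partial D$ we have $w(t)=\delta$, and therefore
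\[
\max(g,U)\le u(t)+2\delta=v(t)+3\delta\le V\qquad\text{on }\partial D .
\]
By Lemma \ref{lattice}, $f:=\max(g,V)$ is calibrated in $D$. Since $U\le f$ on $\partial D$, the same lemma shows that a field calibrating $U$ also calibrates $\min(U,f)$ in $D$. That field then calibrates, in all of $B$, the Lipschitz function
\[
\tilde g:=\begin{cases}\min(U,f)&\text{in }D,\\ U&\text{in }\overline B\setminus D.\end{cases}
\]
We have $u(t)\le g\le f$ in $\overline D$, and $u\le U\le f$ on $\partial D\times[t,t+1]$. Lemma \ref{barrier} gives $u\le f$ in $\overline D\times[t,t+1]$. Together with \eqref{UV}, this yields
\[
u(\tau)\le\tilde g\le U\le u(\tau)+2\delta\qquad\text{on $\overline B$, for }\tau\in[t,t+1].
\]
Finally $V(x_0)\le v(x_0,t)+5\delta\le u(x_0,t)\le g(x_0)$, so that $\tilde g(x_0)\le f(x_0)=g(x_0)$. This proves the claim.

The inequality for $v$ follows by the symmetric argument, in which $u$ and $v$, maxima and minima, and the directions of the inequalities are exchanged.
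\end{proof}

We also need to know when calibrated functions are determined by their boundary values. As in the classical Hilbert--Haar theory, we compare a function with its translates.

\begin{lemma}\label{unique}
Assume that there are no inert slopes. If $U,V$ are calibrated in a bounded open set $D$ and agree on $\partial D$, then $U=V$.
\end{lemma}

\begin{proof}
Let $W:=U-V$. Exchanging $U$ and $V$ if necessary, suppose by contradiction that $M:=\max W>0$. Let $z$ calibrate $V$. By Lemma \ref{lattice}, $z$ also calibrates $U$ in $\{W>0\}$. Let $x_0$ be a point of $\{W=M\}$ of maximal norm, let $D':=\{W>M/4\}$, and let $L$ be a Lipschitz constant for $U$. Choose $r>0$ so small that
\[
B:=B_r(x_0)\subset\{W>3M/4\},\qquad 2Lr<M/4,\qquad 2r<\dist\big(D',\R^N\setminus\{W>0\}\big).
\]
For $|k|<2r$, the function $f:=U(\cdot+k)-M/2$ is calibrated in $D'$ by $z(\cdot+k)$. It satisfies $f\le V$ on $\partial D'$ and $f>V$ in $B$. By Lemma \ref{lattice},
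\[
z(x)\in\partial F\big(\nabla U(x+k)\big)\quad\text{and}\quad z(x+k)\in\partial F\big(\nabla V(x)\big)\qquad\text{for a.e. }x\in B .
\]
By Fubini's theorem, $z(x)\in\partial F(\nabla U(y))\cap\partial F(\nabla V(y))$ for a.e.\ $(x,y)\in B\times B$. So there is a vector $\zeta$ such that, a.e.\ in $B$, both $\nabla U$ and $\nabla V$ belong to the convex set $\{p:\zeta\in\partial F(p)\}$.

Since $F$ is affine on this set and there are no inert slopes, the set has empty interior. It therefore lies in an affine hyperplane, with unit normal $e$ say. Then $\partial_eW=0$ a.e.\ in $B$, so $W(x_0\pm\frac r2e)=M$. One of these two points has larger norm than $x_0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(\phi,\psi)$ be admissible.
\begin{itemize}
\item[(i)] If $u,v$ are solutions with $u_0-v_0\in C_0(\R^N)$, then $u(t)-v(t)$ converges uniformly on $\R^N$, as $t\to+\infty$, to a function $w_\infty\in C_0(\R^N)$. At every point $x$ with $w_\infty(x)\ne0$, both $u(x,t)$ and $v(x,t)$ have finite limits.
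\item[(ii)] A solution $v$ fails to be asymptotically stable if and only if there is a bounded open set $D$ such that $v(t)$ converges uniformly on $\overline D$ to a function $V$, and some minimizer in $D$ other than $V$ agrees with $V$ on $\partial D$.
\item[(iii)] All solutions are asymptotically stable if and only if the Wulff shape has no vertices.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $w:=u-v$, which is bounded by comparison. Fix $\delta>0$, let $T$ be as in Proposition \ref{pinning}, and let $T\le t_1\le t_2$. If $w(x,t_2)>5\delta$, we apply the proposition on the largest interval $[t_1',t_2]\subseteq[t_1,t_2]$ on which $w(x,\cdot)\ge5\delta$. Either $t_1'=t_1$ or $w(x,t_1')=5\delta$, so $w(x,t_2)\le\max\{w(x,t_1),5\delta\}+4\delta$. In all cases,
\[
w^+(x,t_2)\le w^+(x,t_1)+9\delta\qquad\text{for }x\in\R^N,\ T\le t_1\le t_2 .
\]
As $\delta$ is arbitrary, $w^+(t)$ converges pointwise, and hence locally uniformly by the Lipschitz bound. Taking $t_1=T$ and using Lemma \ref{nospread} at time $T$, we also get $w^+(t)\le10\delta$ outside a fixed ball for all $t\ge T$. So the convergence is uniform and the limit lies in $C_0(\R^N)$. Exchanging $u$ and $v$ gives the same for $w^-$.

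Suppose that $w_\infty(x)>0$, the other case being symmetric, and let $5\delta<w_\infty(x)$. For all large $t_1$ and all $t_2\ge t_1$, Proposition \ref{pinning} gives
\[
v(x,t_1)-2\delta\le v(x,t_2)\le u(x,t_2)\le u(x,t_1)+2\delta .
\]
So $u(x,\cdot)$ and $v(x,\cdot)$ are bounded, and for each of them the upper and lower limits differ by at most $2\delta$. Letting $\delta\to0$ completes the proof of (i).

(ii) Assume that $v$ is not asymptotically stable. Then $w_\infty\not\equiv0$ for some $u$ as in (i), and by symmetry we may suppose $\max w_\infty>k>0$. The set $D:=\{w_\infty>k\}$ is open, bounded and nonempty. By (i) and the Lipschitz bound, $u(t)-k$ and $v(t)$ converge uniformly on $\overline D$ to functions $U$ and $V$. These agree on $\partial D$ and differ in $D$. By Lemma \ref{profiles}, with $x_j$ a fixed point of $D$, both are calibrated in $D$. In particular $U$ is a minimizer.

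The converse does not use admissibility. Let $g\ne V$ be a minimizer with $g=V$ on $\partial D$. By symmetry we may suppose that $g(x_0)-V(x_0)=3\delta>0$ for some $x_0\in D$. Choose $T$ such that $|v(t)-V|\le\delta$ on $\overline D$ for $t\ge T$. If $v_0\in\Lip_L$, let $u$ be the solution with datum
\[
u_0(x):=\max\big(v_0(x),\,K-(L+1)|x|\big).
\]
Then $u_0\in\Lip_{L+1}$, and $u_0-v_0$ has compact support. By Proposition \ref{speed}, $u(T)\ge u_0-C\sqrt T$ with $C$ independent of $K$, so $u(T)\ge g$ on $\overline D$ if $K$ is large. Moreover $u\ge v\ge g-\delta$ on $\partial D\times[T,+\infty)$. Lemma \ref{barrier} gives $u(t)\ge g-\delta$ in $D$ for $t\ge T$. Hence $u(x_0,t)-v(x_0,t)\ge\delta$ for all $t\ge T$.

(iii) If some solution is not asymptotically stable, the first part of the proof of (ii) produces two different calibrated functions with the same boundary values. By Lemma \ref{unique} there is an inert slope, hence a vertex.

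Conversely, if there is a vertex, let $p_0$ be an inert slope and let $0\not\equiv\eta\in C_c^\infty(B_1)$. For small $\eps>0$ the function $p_0\cdot x+\eps\eta(x)$ is calibrated in $B_1$ by the constant field $\nabla F(p_0)$. By (ii), the stationary solution $p_0\cdot x$ is not asymptotically stable.
\end{proof}

\begin{corollary}\label{corcones}
Let $(\phi,\psi)$ be admissible, and let $\bar u$ be the solution issuing from a Lipschitz, positively $1$-homogeneous function $\bar u_0$. Then $\bar u$ is asymptotically stable in each of the following cases:
\begin{itemize}
\item[(i)] the Wulff shape has no vertices;
\item[(ii)] the tip moves, that is, $\bar u(0,1)\ne0$;
\item[(iii)] $\bar u_0$ is convex and $\bar u$ is not stationary.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is contained in Theorem \ref{main}(iii). In case (ii) we have $|\bar u(x,t)|\ge\sqrt t\,|\bar u(0,1)|-L|x|\to+\infty$ for every $x$, so Theorem \ref{main}(i) forces $w_\infty\equiv0$.

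In case (iii), $\bar u_0$ is a supremum of linear functions, and $\bar u_0(x+\cdot)\le\bar u_0+\bar u_0(x)$ for every $x$. By comparison,
\[
\bar u_0(x)\le\bar u(x,t)\le\bar u(0,t)+\bar u_0(x)=\sqrt t\,\bar u(0,1)+\bar u_0(x).
\]
Since $\bar u$ is not stationary, $\bar u(0,1)\ne0$, and (ii) applies.
\end{proof}

\begin{remark}\label{remopen}
We do not know whether Theorem \ref{main} holds for non-admissible pairs. For $N\ge2$ these include a crystalline $\phi$ with $\psi=|\cdot|$, and a regular $\phi$ with a mobility which is not Lipschitz. The latter pairs are allowed in \cite[Theorem 4.3]{ckn}, and for them we only obtain the following improvement. For strictly mean convex cones of class $C^2$ outside the origin, the proof in \cite{ckn} provides, for each $\eps>0$, times $T,T'$ such that $\bar u(t-T)-\eps\le u(t)\le\bar u(t+T')+\eps$ for $t>T$. By Proposition \ref{speed}, the convergence in that theorem is then uniform, with no H\"older assumption on $\nabla^2\phi$ or $\psi$.
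\end{remark}

\section{Stability of hyperplanes for general mobilities}\label{sechyp}

Here we assume only \eqref{standing}. We follow the idea of \cite[Section 5]{ckn} of comparing with periodic solutions of one variable. Proposition \ref{speed} replaces the regularity theory used there.

\begin{lemma}\label{periodic}
Let $p_0\in\R^N$ and $i\in\{1,\dots,N\}$ be such that $G(s):=F(p_0+se_i)$ is not affine in any neighborhood of $0$. Let $f_0\in C^\infty(\R)$ be periodic, with mean value $\bar f$. Then the solution with datum $p_0\cdot x+f_0(x_i)$ has the form $p_0\cdot x+f(x_i,t)$, and $f(t)\to\bar f$ uniformly as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $P$ be a period of $f_0$, and let $G_n(s):=F_n(p_0+se_i)$. By uniqueness, the solution for $(\phi_n,\psi_n)$ with the given datum is $p_0\cdot x+f^n(x_i,t)$, where $f^n(y,t)$ is smooth, $P$-periodic in $y$, and solves
\[
f^n_t=m_n(p_0+f^n_ye_i)\,\big(G_n'(f^n_y)\big)_y .
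\]
The right-hand side is the $y$-derivative of a function of $f_y^n$, so $f^n(t)$ has mean value $\bar f$ for all $t$. In particular $|f^n-\bar f|\le P\|f_0'\|_\infty$. By convexity and \eqref{eqspeed},
\[
\int_0^P\big(G_n(f^n_y)-G_n(0)\big)\le\int_0^PG_n'(f^n_y)f^n_y=-\int_0^P\frac{(f^n-\bar f)\,f^n_t}{m_n(p_0+f^n_ye_i)}\le\frac K{\sqrt t},
\]
with $K$ independent of $n$ and $t$. By Theorem \ref{known}(iv), $f^n$ converges to a function $f$, and the solution has the stated form.

Let $g$ be a uniform limit of $f(t_j)$ for some $t_j\to+\infty$, and let $\zeta\in\partial G(0)$. By lower semicontinuity and periodicity,
\[
\int_0^P\big(G(g')-G(0)-\zeta g'\big)\le0 .
\]
So $g'$ takes values a.e.\ in the zero set of the nonnegative convex function $s\mapsto G(s)-G(0)-\zeta s$. This set is an interval which contains $0$ but is not a neighborhood of $0$. Hence $g$ is monotone. Being periodic with mean value $\bar f$, it is equal to $\bar f$. The conclusion follows by compactness.
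\end{proof}

\begin{theorem}\label{planes}
The stationary solution $p_0\cdot x$ is asymptotically stable if and only if $p_0$ is not inert.
\end{theorem}

\begin{proof}
If $p_0$ is inert, the failure of stability was shown in the proof of Theorem \ref{main}(iii), by an argument which does not use admissibility.

Assume that $p_0$ is not inert. Subtracting from $F$ a supporting affine function at $p_0$, we obtain a convex function $\tilde F\ge0$ with $\tilde F(p_0)=0$. If $F$ were affine near $p_0$ in each coordinate direction, $\tilde F$ would vanish on $N$ orthogonal segments centered at $p_0$. It would then vanish on their convex hull, and $p_0$ would be inert. So Lemma \ref{periodic} applies for some $i$.

Let $u_0-p_0\cdot x\in C_0(\R^N)$ and $\delta>0$. Choose $M$ and $R$ such that $|u_0-p_0\cdot x|$ is at most $M$ everywhere and at most $\delta$ for $|x_i|\ge R$. Taking the period large enough, we find a smooth periodic function $f_0\ge\delta$ with $f_0\ge M$ on $[-R,R]$ and with mean value at most $2\delta$. Then
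\[
p_0\cdot x-f_0(x_i)\le u_0(x)\le p_0\cdot x+f_0(x_i).
\]
By comparison and Lemma \ref{periodic}, $\limsup_{t\to+\infty}\sup_x|u(x,t)-p_0\cdot x|\le2\delta$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
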